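\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ASp}{\mathrm{Aff}_{\mathrm{Sp}}(V)}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\pfof}[1]{\noindent{\it Proof of #1. }}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{A direct classification of Abelian simply transitive\\
affine groups of symplectic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Baues and Cort\'es classified the Abelian simply transitive subgroups of
the affine symplectic group by cubic forms with isotropic support. We
give a short proof which works with the group elements themselves. Both
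the cubic form and the isotropy of its support are read off from the
equation saying that the linear parts preserve the symplectic form.
Neither Lie theory nor an associative algebra is needed, and the argument
applies over every field of characteristic different from two.
\end{abstract}

\section{Introduction}

Simply transitive groups of affine motions describe the complete
left-invariant flat affine structures on Lie groups (see \cite{A}). Even
in the Abelian case, to classify them is to classify all commutative
nilpotent associative algebras \cite{CDS}. Baues and Cort\'es \cite{BC}
discovered that the problem has an explicit solution if the linear parts
preserve a symplectic form $\omega$: the groups then correspond to cubic
forms with isotropic support. In this paper we give a simpler proof of
their theorem.

The proof in \cite{BC} first replaces the group by its Lie algebra, which
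is encoded by a family of commuting operators $S_X$. The way back to the
group requires a nilpotency argument with traces and a covering argument.
A chain of seven equalities then derives $S_X^2=0$ from the relations
$[S_X,S_Y]=0$, and this gives the isotropy. Later work offers shortcuts
for both steps. Caranti, Dalla Volta and Sala \cite{CDS} attach a
commutative associative algebra directly to any Abelian simply transitive
affine group. Valencia \cite[\S 3]{V} notes that $S_X^2=0$ follows quickly
from associativity and skew-symmetry. On each of these routes the isotropy
comes from a relation satisfied by the products $S_XS_Y$, which has to be
established first.

Our observation is that no such relation is needed. Let $1+S_X$ be the
linear part of the group element which takes $0$ to $X$. Commutativity,
used at the origin only, shows that $S_X$ is linear in $X$. The equation
$1+S_X\in\Sp(V)$ therefore splits into an odd and an even part. The odd
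part says that $S$ is a cubic form, and one substitution in the even part
shows that its support is isotropic.

We borrow the following ideas. The linearity of $X\mapsto S_X$ and the
shape of the group law are from \cite{CDS}. The even part of our equation
is a symplectic analogue of Wolf's result that $\mathrm{im}\,A$ is
isotropic for each element $1+A$ in the holonomy group of a flat
homogeneous pseudo-Riemannian manifold \cite{W}. The identity
(\ref{curvEqu}), which serves only to compare our description with the
equations of \cite{BC}, is used by Cahen, Gutt, Horowitz and Rawnsley
\cite[\S 1]{CGHR} for invariant symplectic connections. The final passage
to orbits and strata follows \cite{BC}. Everything is proved below from
elementary linear algebra.

\tableofcontents

\subsection{Main results and plan of the paper}

\paragraph{The groups}
Let $(V,\omega)$ be a real symplectic vector space of dimension $2n$, and
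let $\ASp$ be the group of affine maps of $V$ with linear part in $\Sp(V)$.
Subgroups of $\ASp$ are said to be of {\em symplectic type}. We impose no
topological condition on them. The Abelian simply transitive ones will
turn out to be connected Lie subgroups whose orbit map is a
diffeomorphism, as is assumed in \cite{BC}.

The isomorphism $V\to V^*$, $v\mapsto\omega(v,\cdot)$, turns an element of
$S^3V$ into a symmetric trilinear form on $V$, which we write as
$\omega(S_XY,Z)$. Thus $S^3V$ is the space of bilinear maps
$(X,Y)\mapsto S_XY\in V$ such that
\begin{equation}\label{cubicEqu}
S_XY=S_YX\,,\qquad \omega(S_XY,Z)+\omega(Y,S_XZ)=0\,,
\end{equation}
and the natural action of $g\in\Sp(V)$ reads
$(g\cdot S)_X=gS_{g^{-1}X}g^{-1}$. The {\em support} $\Sigma_S$ is the span
of all the vectors $S_XY$. We put
\begin{equation}\label{groupEqu}
H_S:=\{h_X\mid X\in V\}\,,\qquad\mbox{where}\quad h_Xv:=v+S_Xv+X\,.
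\end{equation}
The main theorem of \cite{BC} is the following. We prove it in section
\ref{groupSec}.

\begin{Th}\label{mainThm}
Fix a Lagrangian subspace $U\subset V$. For each $S\in S^3U$ the set $H_S$
is an Abelian simply transitive group of symplectic type, and every such
group is conjugate in $\ASp$ to one of these. Two groups $H_S$ and $H_{S'}$
are conjugate in $\ASp$ if and only if $S$ and $S'$ belong to the same
$\Sp(V)$-orbit in $S^3V$.
\end{Th}

\paragraph{The variety}
In \cite{BC} the groups are parametrized by the cone
\[ C(\gsp(V)):=\{S\in S^3V\mid [S_X,S_Y]=0 \mbox{ for all } X,Y\in V\}\,. \]
(The further equations $\mathrm{tr}\,S_X=0$ imposed there hold for all
$S\in S^3V$, since $S_X\in\gsp(V)$.) Let $C_k$ be the subset of this cone
where $\dim\Sigma_S=k$. We write $\mathcal U_k$ for the tautological bundle
over the Grassmannian $G^0_k(V)$ of isotropic $k$-planes, and
$S^3W_{reg}$ for the set of all $S\in S^3W$ with $\Sigma_S=W$. In section
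\ref{varietySec} we recover the remaining parts of the classification in
\cite{BC}:

\begin{Th}\label{coneThm}
\begin{itemize}
\item[(i)] The cone $C(\gsp(V))$ is the union of the spaces $S^3U$ over all
Lagrangian subspaces $U$. Each of these spaces meets every $\Sp(V)$-orbit
in the cone.
\item[(ii)] The cone is stratified by the $\Sp(V)$-invariant sets
$C_0,\dots,C_n$. The map $S\mapsto(\Sigma_S,S)$ identifies $C_k$ with the
Zariski open subbundle of $S^3\mathcal U_k$ whose fibre over $W$ is
$S^3W_{reg}$.
\item[(iii)] For any $W\in G^0_k(V)$, inclusion induces a bijection
$S^3W_{reg}/\GL(W)\to C_k/\Sp(V)$.
\end{itemize}
\end{Th}

\begin{Cor}\label{translCor}
The translations in an Abelian simply transitive group of symplectic type
form a vector space of dimension $2n-k$ with $0\le k\le n$. For
$W\in G^0_k(V)$, the conjugacy classes of groups with this value of $k$
correspond bijectively to the $\GL(W)$-orbits in $S^3W_{reg}$.
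\end{Cor}

The second part of \cite{BC} applies these results to flat special
K\"ahler manifolds. We do not revisit that application.

\section{Abelian simply transitive groups}\label{groupSec}

\subsection{The support of a cubic form}

Orthogonal spaces are taken with respect to $\omega$. Every basis of an
isotropic subspace can be completed to a symplectic basis of $V$. Hence:
\begin{itemize}
\item[$(*)$] any linear isomorphism between two isotropic subspaces is the
restriction of an element of $\Sp(V)$.
\end{itemize}

\begin{Lem}\label{supportLemma}
Let $S\in S^3V$.
\begin{itemize}
\item[(i)] For a subspace $W\subset V$, we have $S\in S^3W$ if and only if
$\Sigma_S\subset W$.
\item[(ii)] $S_Z=0$ if and only if $Z\in\Sigma_S^\perp$.
\item[(iii)] $\Sigma_S$ is isotropic if and only if
$\omega(S_XX,S_YY)=0$ for all $X,Y$. In that case $S_{S_XY}=0$ and
$S_XS_Y=0$ for all $X,Y$.
\end{itemize}
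\end{Lem}

\pf (i) The isomorphism $V\to V^*$ takes $W$ to $(V/W^\perp)^*$. So
$S\in S^3W$ means that the symmetric form $\omega(S_XY,Z)$ vanishes
whenever $Z\in W^\perp$, that is, $\Sigma_S\subset W^{\perp\perp}=W$.

(ii) This follows from $\omega(S_ZX,Y)=\omega(S_XY,Z)$.

(iii) The vectors $S_XX$ span $\Sigma_S$, because
$2S_XY=S_{X+Y}(X+Y)-S_XX-S_YY$. If $\Sigma_S$ is isotropic and
$Z\in\Sigma_S$, then $S_Z=0$ by (ii), and hence also $S_XZ=S_ZX=0$.
\qed

\subsection{The classification}

The next theorem is the heart of the matter.

\begin{Th}\label{coreThm}
The map $S\mapsto H_S$ is a bijection from the set of all $S\in S^3V$ with
isotropic support onto the set of Abelian simply transitive subgroups of
$\ASp$.
\end{Th}

\pf Let $H$ be such a subgroup. Denote by $h_X$ the element of $H$ which
takes $0$ to $X$, and by $1+S_X$ its linear part, so that
$h_Xv=v+S_Xv+X$. The equation $h_Xh_Y0=h_Yh_X0$ says that
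\[ S_XY=S_YX\,. \]
The right-hand side is linear in $X$, so $S$ is bilinear. The condition
$1+S_X\in\Sp(V)$ reads
\begin{equation}\label{keyEqu}
\bigl[\,\omega(S_Xu,v)+\omega(u,S_Xv)\,\bigr]+\omega(S_Xu,S_Xv)=0
\qquad\mbox{for all } u,v\in V\,.
\end{equation}
Replacing $X$ by $-X$ changes the sign of the bracket and preserves the
last term. Therefore both vanish. The vanishing of the bracket completes
(\ref{cubicEqu}), so $S\in S^3V$. The vanishing of the last term says that
each operator $S_X$ has isotropic image. We apply this to $S_{X+Y}$:
\begin{align*}
0&=\omega(S_{X+Y}X,\,S_{X+Y}Y)\\
 &=\omega(S_XX,S_XY)+\omega(S_XX,S_YY)+\omega(S_YX,S_XY)+\omega(S_YX,S_YY)\,.
\end{align*}
The first and last summands are zero because $S_X$ and $S_Y$ have isotropic
images. The third is zero because $S_YX=S_XY$. Thus $\omega(S_XX,S_YY)=0$,
and $\Sigma_S$ is isotropic by Lemma \ref{supportLemma} (iii). By
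construction $H=H_S$.

Conversely, let $S\in S^3V$ have isotropic support. Then both parts of
(\ref{keyEqu}) vanish, so $h_X\in\ASp$. Since $S_XS_Y=0$ and $S_{S_XY}=0$,
\[ h_Xh_Yv=v+S_{X+Y}v+X+Y+S_XY=h_{X+Y+S_XY}\,v\,. \]
This is symmetric in $X$ and $Y$, and for $Y=S_XX-X$ it equals $h_0v=v$.
Hence $H_S$ is an Abelian group. Its only element taking $0$ to $X$ is
$h_X$. So $H_S$ is simply transitive, and it determines $S$.
\qed

\pfof{Theorem \ref{mainThm}}
For $g\in\Sp(V)$ we have $gh_Xg^{-1}v=v+(g\cdot S)_{gX}v+gX$, and therefore
$gH_Sg^{-1}=H_{g\cdot S}$. If $H_S$ is one of the groups of Theorem
\ref{coreThm}, then by transitivity every element of $\ASp$ is a product
$gh$ with $g\in\Sp(V)$ and $h\in H_S$. So the conjugates of $H_S$ are
exactly the groups $H_{g\cdot S}$. Consequently, under the bijection of
Theorem \ref{coreThm}, conjugacy classes correspond to $\Sp(V)$-orbits.

By Lemma \ref{supportLemma} (i), every element of $S^3U$ has isotropic
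support. If $S$ is any cubic form with isotropic support, then $(*)$
provides $g\in\Sp(V)$ with $\Sigma_{g\cdot S}=g\Sigma_S\subset U$, which
means that $g\cdot S\in S^3U$.
\qed

\noindent
{\bf Remark 1} By (\ref{groupEqu}), $H_S$ is an affine subspace of the
vector space of all affine maps of $V$, and the orbit map $h_X\mapsto X$ is
an affine isomorphism. In particular, $H_S$ is a closed connected Lie
subgroup and its orbit map is a diffeomorphism. Its Lie algebra is the
direction of this affine subspace, and consists of the maps
$v\mapsto S_Xv+X$. So $S$ is the same tensor that \cite{BC} assigns to the
group.

\medskip\noindent
{\bf Remark 2} The proof of Theorem \ref{coreThm} shows more than was
stated. Any family $(h_X)_{X\in V}$ in $\ASp$ with $h_X0=X$ and
$h_XY=h_YX$ is one of the groups $H_S$. It need not be assumed that the
family is closed under composition, or that its linear parts commute.
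Moreover, we have divided only by $2$. Theorems \ref{mainThm} and
\ref{coreThm} thus hold over every field of characteristic different from
$2$, with $S^3V$ understood as the space of symmetric tensors.

\section{The variety $C(\gsp(V))$}\label{varietySec}

We first check that the cone of \cite{BC} is the parameter set of Theorem
\ref{coreThm}.

\begin{Prop}\label{coneProp}
A cubic form $S\in S^3V$ lies in $C(\gsp(V))$ if and only if its support is
isotropic.
\end{Prop}

\pf By (\ref{cubicEqu}),
\begin{equation}\label{curvEqu}
\omega([S_X,S_Y]X,Y)=-\omega(S_YX,S_XY)+\omega(S_XX,S_YY)=\omega(S_XX,S_YY)\,.
\end{equation}
Both implications now follow from Lemma \ref{supportLemma} (iii).
\qed

\pfof{Theorem \ref{coneThm}}
(i) A subspace is isotropic if and only if it lies in a Lagrangian
subspace. So the first claim follows from Proposition \ref{coneProp} and
Lemma \ref{supportLemma} (i). The second was shown at the end of the proof
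of Theorem \ref{mainThm}.

(ii) By the same two results, $C_k$ is the disjoint union of the sets
$S^3W_{reg}$ with $W\in G^0_k(V)$. It is empty for $k>n$, and it is
invariant since $\Sigma_{g\cdot S}=g\Sigma_S$. Regard $S$ as the matrix of
a linear map $V\otimes V\to V$. Its column space is $\Sigma_S$, so
$C_0\cup\dots\cup C_k$ is Zariski closed for each $k$.

The total space of $S^3\mathcal U_k$ consists of the pairs $(W,S)$ with
$W\in G^0_k(V)$ and $\Sigma_S\subset W$. Equality $\Sigma_S=W$ holds
precisely when some $k\times k$ minor of $S$ is nonzero, which is a Zariski
open condition. The projection $(W,S)\mapsto S$ maps this open set
bijectively onto $C_k$. Its inverse $S\mapsto(\Sigma_S,S)$ is regular,
because near any point of $C_k$ the same $k$ columns span $\Sigma_S$.
Finally, by Lemma \ref{supportLemma} (i), $S^3W_{reg}$ is the complement in
$S^3W$ of the spaces $S^3W'$ with $W'\subsetneq W$. This description refers
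only to the vector space $W$. Hence $S^3W_{reg}$ is $\GL(W)$-invariant, and
every local trivialization of $\mathcal U_k$ also trivializes our open set.

(iii) By $(*)$, every orbit in $C_k$ meets $S^3W_{reg}$. If $g\in\Sp(V)$
takes one element of $S^3W_{reg}$ to another, then it preserves their
common support $W$, and it acts on $S^3W$ through $g|_W\in\GL(W)$. Again by
$(*)$, every element of $\GL(W)$ is such a restriction.
\qed

\pfof{Corollary \ref{translCor}}
By Theorem \ref{coreThm} the group is some $H_S$. Its element $h_X$ is a
translation if and only if $S_X=0$, that is, $X\in\Sigma_S^\perp$. This
space has dimension $2n-k$, where $k=\dim\Sigma_S\le n$. By Proposition
\ref{coneProp} and the proof of Theorem \ref{mainThm}, the conjugacy
classes with given $k$ correspond to the points of $C_k/\Sp(V)$. Now apply
Theorem \ref{coneThm} (iii).
\qed

\end{document}
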